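\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Individually Stable Dynamics over Graphs:\\
Exact Topologies and Convergence Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph hedonic game, players are vertices and coalitions must be connected.
Fanelli, Gourv\`es, Igarashi and Moscardelli proved that individually stable
dynamics converge on paths under monotone preferences, and asked how many steps
this takes. We show that the worst case is $\Theta(n^3)$ for $n$ players. We then
determine all connected graphs on which monotone preferences guarantee
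convergence: they are the paths with any number of leaves attached to a single
vertex. On such graphs of maximum degree $\Delta$, the logarithm of the worst-case
time is $\Theta(\log n+\Delta\log(n/\Delta))$. We also characterize the convergent
graphs for individually rational and for general preferences, and we settle a
conjecture of the same authors on best responses, which holds for trees with local
additively separable preferences and fails for stars with individually rational
preferences.
\end{abstract}

\section{Introduction}

Hedonic games \citep{DG80,BJ02} model agents who split into groups and care only
about the members of their own group. When cooperation requires communication, the
agents are placed on a graph and only connected groups may form \citep{IE16}. An
agent has an \emph{individually stable} (IS) deviation if she would gain by moving
to another group and no member of that group would lose. Repeating such deviations
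is a simple decentralized way to look for a stable partition, but the process may
run forever.

\citet{FGIM25} asked which preferences and which graphs force it to stop. They
considered four nested classes of preferences: general, individually rational (IR),
monotone, and local additively separable (LAS). They proved convergence for IR
preferences on stars, for monotone preferences on paths, and for LAS preferences on
trees, and gave cyclic examples for the other combinations of these families. Their
proof for monotone preferences argues by contradiction, and they left the
convergence time open. Their examples also leave undecided, for monotone
preferences, every caterpillar other than a path or a star.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
preferences & convergence shown by Fanelli et al. & convergence holds exactly on\\
\midrule
general & --- & paths with $n\le3$\\
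IR & stars & stars, and paths with $n\le7$\\
monotone & stars and paths & tufted paths\\
LAS & trees & trees\\
\bottomrule
\end{tabular}
\caption{Connected graphs on which the IS dynamics converge for every instance and
initial state (Theorem~\ref{thm:class}). A tufted path is a path with any number of
leaves attached to one vertex. The last row is due to \citet{FGIM25}.}
\label{tab}
\end{table}

\medskip\noindent{\bf Contributions.}
We give the exact set of convergent graphs for each class (Table~\ref{tab}), and we
answer the questions on convergence time raised by \citet{FGIM25}.
\begin{itemize}
\item On a path with monotone preferences and at most $k$ initial coalitions, there
are at most $(k-1)\binom n2$ deviations. This is tight up to a constant factor for
all $4\le k\le n$, so the overall worst case is $\Theta(n^3)$
(Theorem~\ref{thm:path}).
\item On tufted paths of maximum degree $\Delta$, the worst case under monotone
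preferences is $\bigl(n\,(n/\Delta)^{\Delta}\bigr)^{\Theta(1)}$
(Theorem~\ref{thm:time}). It is thus polynomial for bounded degree and
$2^{\Theta(n)}$ in general.
\item On a path with IR preferences and at most three initial coalitions, the worst
case is $\Theta(n^2)$ (Proposition~\ref{prop:three}).
\item Fanelli et al.\ conjectured that best responses are significantly faster than
their lower bounds for better responses, which are exponential for LAS preferences
on trees and quadratic on stars. For trees this is true, and the worst case is
exactly $\binom n2$ (Theorem~\ref{thm:br}). For stars it is false
(Proposition~\ref{prop:star}).
\end{itemize}

\noindent{\bf Related work.}
The closest work is \citet{FGIM25}, whose model we use and whose counterexamples
supply several of our forbidden subgraphs. \citet{IE16} showed that IS partitions
exist on forests. Without graph constraints, IS dynamics converge for symmetric
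additively separable preferences \citep{BJ02}; other classes are studied by
\citet{BBW23} and \citet{ZB26}.

Our main tool is a family of integer potentials, one for each coalition that can be
formed. It is inspired by the functions that count sign changes in tridiagonal
systems of differential equations \citep{Smi84} and in one-dimensional parabolic
equations \citep{Mat82}, although we use no result from that theory. In local
search, \citet{KCJ20} proved a quadratic bound on improving sequences for
tree-structured Boolean constraints, comparable to our Theorem~\ref{thm:br}. With
larger domains, improving sequences can be exponential even on a path
\citep{KM24}, so the path structure alone does not suggest a polynomial bound.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:model} fixes the model and lists the earlier results that we use.
Sections~\ref{sec:paths}, \ref{sec:stars} and~\ref{sec:trees} treat paths, stars
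and trees. One longer construction is given in the appendix.

\section{Model}\label{sec:model}

Let $G=(N,L)$ be a connected graph whose $n\ge2$ vertices are the players. A
\emph{coalition} is a nonempty connected set of players, and a \emph{state} is a
partition of $N$ into coalitions. Logarithms are in base two.

\subsection{Preferences}

Player $i$ has a complete and transitive preference $\succeq_i$ over the coalitions
containing her. It is \emph{IR} if $S\succeq_i\{i\}$ for all $S$, and
\emph{monotone} if $S\supseteq T$ implies $S\succeq_i T$. It is \emph{additively
separable} if it is represented by the utility
$\sum_{j\in S\setminus\{i\}}v_i(j)$, and \emph{LAS} if, in addition, the values are
nonnegative and vanish unless $j$ is a neighbor of $i$. Nonnegative values give
monotone preferences. In our constructions, every value that is not specified is
zero.

\subsection{The dynamics under individual stability}

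Suppose that $i$ belongs to $S$, and let $R$ be either another coalition of the
state or the empty set. Player $i$ has an \emph{IS deviation} to $R$ if
$T=R\cup\{i\}$ is connected, $T\succ_i S$, and every $j\in R$ \emph{accepts} her,
that is, $T\succeq_j R$. We say that the deviation \emph{forms} $T$. The set
$S\setminus\{i\}$ then splits into its connected components. The deviation is a
\emph{best response} if no other IS deviation of $i$ forms a coalition that she
strictly prefers. The dynamics \emph{converge} if no nonempty sequence of IS
deviations returns to its first state. Under IR preferences nobody deviates to the
empty set, and under monotone preferences everybody is accepted.

An edge is \emph{built} if its endpoints are in the same coalition, and
\emph{broken} otherwise. On a tree, a state $\pi$ is determined by its $|\pi|-1$
broken edges. A player who joins a nonempty coalition builds one edge and breaks
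all her other edges; no further edge changes.

A \emph{tufted path} consists of a path, called the \emph{spine}, and $h\ge0$
further \emph{pendant} players, all adjacent to the same internal vertex $c$ of the
spine. If $h\ge1$, we call $c$ the \emph{hub}. We write $S(p,q,r)$ for the tree
made of three paths with $p$, $q$ and $r$ edges that share one endpoint.

We use the following results of \citet{FGIM25}.
\begin{itemize}
\item[(F1)] Under LAS preferences, the dynamics converge on every tree, and can
cycle on every cycle graph.
\item[(F2)] On a star, the dynamics stop after $O(n^2)$ deviations if every player
weakly prefers her initial coalition to being alone.
\item[(F3)] On a path with IR preferences, the number of coalitions never
increases, and the dynamics converge from any state with at most three coalitions.
\item[(F4)] The dynamics can cycle with general preferences on $S(1,1,1)$, with IR
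preferences on $S(1,1,2)$ and on the path with eight vertices, and with monotone
preferences on $S(2,2,2)$.
\end{itemize}

\begin{lemma}\label{lem:sub}
For each of the four classes, if the dynamics can cycle on a connected induced
subgraph $G[N']$, then they can cycle on $G$.
\end{lemma}
\begin{proof}
Make the players outside $N'$ indifferent and leave them alone. Let $i\in N'$ rank
a coalition $S$ as she ranks her component of $G[S\cap N']$. This preserves the
class of the preferences and the cyclic sequence.
\end{proof}

\section{Paths}\label{sec:paths}

\subsection{Monotone preferences}

We shall show that no coalition is formed more than $n-1$ times. To do so, we
extend the coalition to a chain of consecutive subpaths, chosen so that a player
who destroys one of them must complete the next. The argument is needed again in
Section~\ref{sec:trees}, so we give it for tufted paths. A \emph{segment} is a
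subpath of the spine with at least two vertices.

\begin{lemma}\label{lem:chain}
Consider monotone preferences on a tufted path. Let $I$ be a segment which, if
$h\ge1$, has the hub $c$ as an endpoint. There is an integer function $\Phi_I$ on
states, with $0\le\Phi_I(\pi)\le|\pi|-1$, such that:
\begin{itemize}
\item[(i)] a deviation that builds a spine edge does not increase $\Phi_I$, and
decreases it if it forms $I$;
\item[(ii)] a deviation of a pendant player does not change $\Phi_I$;
\item[(iii)] a deviation of $c$ to a pendant player $e$ increases $\Phi_I$ by at
most two, and increases it only if $\{c,e\}\succ_c I$.
\end{itemize}
\end{lemma}
\begin{proof}
We define a chain of segments, called \emph{links}, by starting with $I$ and
extending in both directions. Suppose that the chain currently ends at player $i$
with the link $J$. Among the segments that start at $i$ and lead away from $J$, let
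$J'$ be the shortest one with
\[
J'\succeq_i J .
\]
If there is none, the chain stops at $i$. Otherwise $J'$ is the next link. We call
$J$ the \emph{inner} link of $i$ and $J'$ her \emph{outer} link.

A link is \emph{intact} if all its edges are built. Let $\Phi_I(\pi)$ be the number
of links that are not intact. The links are edge-disjoint, so
$\Phi_I(\pi)\le|\pi|-1$. Note that the internal vertices of links have degree two
in $G$.

For (i), suppose that $i$ leaves $S$ and forms $T$ by building a spine edge. Only
links containing $i$ are affected. If $i$ is internal to a link, that link was not
intact, because one of her two edges was broken. So nothing is lost. Suppose
instead that $i$ is an endpoint of a link, and let $J$ be her inner link.

\emph{Case 1: $i$ builds her edge in $J$.} Then $J$ was not intact, and only the
outer link $J'$ can be lost. If $J'$ exists and was intact, then
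\[
T\succ_i S\succeq_i J'\succeq_i J ,
\]
so $T\not\subseteq J$ by monotonicity. The set $T$ is connected and leaves $i$ only
through $J$, whose internal vertices have degree two. Hence $T\supsetneq J$, and
$J$ becomes intact. Thus $\Phi_I$ does not increase. Moreover, if $T=J$, then no
link is lost and $J$ is gained. This covers every deviation that forms $I$, since
its author is an endpoint of $I$.

\emph{Case 2: $i$ builds her other spine edge.} Then her outer link, if any, was
not intact, and only $J$ can be lost. The hub does not lie strictly on that side of
$i$, so $T$ is a segment starting at $i$. If $J$ was intact, then
$T\succ_i S\succeq_i J$. Therefore $J'$ exists, and $J'\subseteq T$ by minimality.
So $J'$ becomes intact and $\Phi_I$ does not increase.

Item (ii) holds because no spine edge changes. For (iii), the hub lies only in $I$
and in her outer link, which she weakly prefers to $I$. If one of these was intact
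while she was in $S$, then $\{c,e\}\succ_c S\succeq_c I$.
\end{proof}

\begin{theorem}\label{thm:path}
On a path with monotone preferences, a sequence of IS deviations that starts with
at most $k$ coalitions has length at most $(k-1)\binom n2$. For $4\le k\le n$ and
large $n$, length $\Omega(kn^2)$ is attained, even with best responses and
additively separable preferences with values in $\{0,1,2\}$.
\end{theorem}
\begin{proof}
Every deviation forms one of the $\binom n2$ segments. By Lemma~\ref{lem:chain}(i),
each segment is formed at most $k-1$ times.

For the lower bound, let $t,m\ge1$ and arrange the players as
\[
p_1,a_1,p_2,a_2,\dots,p_t,a_t,\ X,\ b,\ Z,\ b',\ X',\ a'_t,p'_t,\dots,a'_1,p'_1,
\]
where $X$, $Z$ and $X'$ are blocks of $m$ players each. For $j\ge2$, player $p_j$
has value $2$ for $p_{j-1}$ and $1$ for $a_j$. Members of $X$ have value $2$ for
$p_t$ and $1$ for $b$. The primed players have the symmetric values. Members of $Z$
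have value $1$ for $b$ and $2$ for each member of $X\cup X'$. The $2t+2$ initial
coalitions are $X\cup\{b\}\cup Z$, $\{b'\}\cup X'$, and the pairs $\{p_j,a_j\}$ and
$\{p'_j,a'_j\}$. Each coalition will always contain exactly one of the players
$a_j,a'_j,b,b'$, none of whom moves.

Call $p_j$ \emph{in} if she is with $a_j$, and \emph{out} if she is with $a_{j-1}$.
Let $\xi$ be the number of members of $X$ who are with $b$, and define $\xi'$
symmetrically. The values give three rules, where all preferences are strict.
\begin{itemize}
\item Player $p_j$ wants to switch whenever she has the same status as $p_{j-1}$.
\item Members of $X$ prefer to be with $a_t$ if $p_t$ is in, and with $b$ if $p_t$
is out.
\item Members of $Z$ prefer to be with $b$ if $\xi\ge\xi'$, and with $b'$ otherwise.
\end{itemize}

We run $t$ phases. Before phase $s\ge2$, players $p_{t-s+2},\dots,p_t$ switch in
this order, and so do their primed copies. This is possible because, by induction,
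$p_{t-s+1}$ and $p_{t-s+2}$ are both in and the statuses of $p_{t-s+2},\dots,p_t$
alternate. Thus $p_t$ and $p'_t$ are in during odd phases and out during even
phases.

An odd phase starts with $\xi=\xi'=m$ and repeats the following $m$ times: $\xi$
decreases by one, all of $Z$ moves to $b'$, $\xi'$ decreases by one, and all of $Z$
moves back to $b$. An even phase starts with $\xi=\xi'=0$ and repeats the following
$m$ times: $\xi'$ increases by one, $Z$ moves to $b'$, $\xi$ increases by one, and
$Z$ moves back. The members of $Z$ make $2tm^2$ deviations in total. Every
deviating player has a single broken edge, so every deviation is a best response.

Finally, take $t=\min\{\lfloor k/2\rfloor-1,\lfloor n/8\rfloor\}$ and
$m=\lfloor(n-4t-2)/3\rfloor$. Place any remaining players to the left of $p_1$, in
her coalition.
\end{proof}

\subsection{Individually rational preferences}

Number the players $1,\dots,n$ from left to right, and write $[l,r]$ for
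$\{l,\dots,r\}$. We first show that the cyclic example on eight players in (F4) is
the smallest possible.

\begin{theorem}\label{thm:seven}
Under IR preferences, the IS dynamics converge on every path with $n\le7$.
\end{theorem}
\begin{proof}
Take a counterexample with $n$ minimum, and a cyclic sequence without repeated
states, read periodically. By (F3), the number of coalitions is a constant $k\ge4$.
Hence a deviating player is never alone, players $1$ and $n$ never move, and each
deviation shifts one broken edge by one position. No deviation is undone by the
next one, since the same player would make both. Player $2$ does move. Otherwise
the edge $(1,2)$ never changes, and we get a smaller counterexample by deleting
player $1$ if it is broken, or by contracting it into one indifferent player if it
is built. Likewise, player $n-1$ moves.

We use the following observation and its mirror image.
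\begin{itemize}
\item[$(*)$] If $i$ remains the left endpoint of her coalition while it evolves from
$[i,r]$ to $[i,r']$ with $r'\ge r$, then $[i,r']\succeq_i[i,r]$.
\end{itemize}
Indeed, for each $s$ with $r\le s<r'$, she has accepted $s+1$ into $[i,s]$.

Player $2$ alternately leaves $\{1,2\}$ to form some $[2,r]$ and returns from some
$[2,r']$. Since $[2,r]\succ_2\{1,2\}\succ_2[2,r']$, observation $(*)$ gives
\begin{equation}\label{eq:two}
3\le r'<r .
\end{equation}
In particular, the number $n-k$ of built edges is at least two.

Suppose that $n-k=2$. Then player $2$ forms $\{2,3,4\}$ and all other players are
alone. The next deviation must be that of player $4$, forming $\{4,5\}$. Hence
$\{4,5\}\succ_4\{2,3,4\}\succeq_4\{3,4\}$. But the rightmost built edge must
eventually return from $(4,5)$ to $(3,4)$. This requires player $4$ to leave
$\{4,5\}$ and form $\{3,4\}$ or $\{2,3,4\}$, a contradiction.

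The remaining case is $n=7$ and $k=4$. Let the broken edges be $(x,x+1)$, $(y,y+1)$
and $(z,z+1)$, where $x<y<z$. By \eqref{eq:two}, $y$ is not constant. Consider a
maximal period with $y=5$, and hence $z=6$. It begins when player $5$ leaves
$\{5,6\}$ and ends when she returns. By $(*)$, $x$ is larger at the end of the
period than at its beginning. Only $x$ changes during the period, and no step is
undone, so $x$ only increases. Thus player $2$ never moves right while $y=5$. By
\eqref{eq:two}, we conclude:
\begin{equation}\label{eq:when}
\text{player $2$ moves right only when $y=4$, and left only when $y=3$.}
\end{equation}
A period with $y=5$ must therefore consist of one step, from $x=2$ to $x=3$. In
that case player $3$ accepts player $5$ and then moves left, which gives
$[1,3]\succ_3[3,5]\succeq_3[3,4]$. Later $x$ returns from $3$ to $2$, necessarily
with $y=4$, which gives $[3,4]\succ_3[1,3]$. This contradiction shows that
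$y\ne5$. By symmetry $y\ne2$, and player $6$ moves left only when $y=3$.

Now $x$ can pass between $2$ and $3$ only when $y=4$, so it cannot do so in both
directions. Hence $x\in\{1,2\}$, and similarly $z\in\{5,6\}$. At some point player
$4$ accepts $2$ into $\{3,4\}$, and at some point she accepts $6$ into $\{4,5\}$.
So $\{2,3,4\}\succeq_4\{3,4\}$ and $\{4,5,6\}\succeq_4\{4,5\}$. While $y=4$,
players $2$ and $6$ can only move right, by \eqref{eq:when} and its mirror image.
The coalition of player $4$ can then only improve, and her alternative can only get
worse. Once she has moved left she never returns, a contradiction.
\end{proof}

We next determine the convergence time in (F3).

\begin{prop}\label{prop:three}
On paths with IR preferences and at most three initial coalitions, the worst-case
number of deviations is $\Theta(n^2)$.
\end{prop}
\begin{proof}
By (F3), no state is repeated, and there are $1+\binom n2$ states with at most
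three coalitions. For the lower bound, take the path $a,X,b,Y,a'$, where $X$ and
$Y$ are blocks of $m$ players. A member of $X$ has utility $2$ in coalitions
containing $a$. In coalitions containing $b$ but not $a$, she has utility $3$ if
the number of members of $Y$ present is even, and $1$ if it is odd. A member of $Y$
has utility $1$ in coalitions containing $a'$. All other utilities are zero.

Start with $Y$ in the coalition of $b$, with $a'$ alone, and with $X$ in whichever
of the coalitions of $a$ and $b$ its members like less. Repeat $m$ times: all of
$X$ changes sides, and then one member of $Y$ moves to $a'$. No arrival changes the
utility of a receiving player, so these are IS deviations. There are more than
$m^2$ of them.
\end{proof}

\subsection{General preferences}

\begin{prop}\label{prop:general}
Under general preferences, the IS dynamics always converge on a path if and only if
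$n\le3$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sub}, it suffices to consider $n=3$ and $n=4$. On the path
$a,b,c$, a cyclic sequence avoids the state of singletons, by (F2). The other three
states are identified by their largest coalition. The deviations between any two of
them are made by one fixed player, so there is no cycle of length two. Up to
symmetry, the cycle is $\{a,b\}\to\{a,b,c\}\to\{b,c\}\to\{a,b\}$. Player $a$
accepts $b$ and accepts $c$, so $\{a,b,c\}\succeq_a\{a\}$. Yet she leaves
$\{a,b,c\}$ to be alone, a contradiction.

On the path $a,b,c,d$, let $b$ be indifferent. Player $a$ has utility $2$ in
$\{a,b,c,d\}$, and player $c$ has utility $2$ in $\{a,b,c\}$. Both have utility $1$
when alone and $0$ otherwise. Player $d$ has utility $0$ when alone and $1$
otherwise. Omitting singletons, the following is a cyclic sequence:
\[
\{b,c\}\xrightarrow{d}\{b,c,d\}\xrightarrow{a}\{a,b,c,d\}\xrightarrow{c}\{a,b\}
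\xrightarrow{c}\{a,b,c\}\xrightarrow{a}\{b,c\}.\qedhere
\]
\end{proof}

\section{Stars}\label{sec:stars}

On stars, the quadratic bound in (F2) cannot be improved by restricting the players
to best responses.

\begin{prop}\label{prop:star}
On a star with IR preferences, there can be $\binom{n-1}2$ consecutive best
responses.
\end{prop}
\begin{proof}
Let $c$ be the center and $1,\dots,n-1$ the leaves. Every leaf has utility $1$ when
she is with $c$, and $0$ otherwise. The utility of $c$ is the smallest leaf in her
coalition, or $0$ if she is alone. Start from $\{c,1\}$. For $j=1,\dots,n-2$, when
the center is in $\{c,j\}$, the leaves $j+2,\dots,n-1$ join her, which she accepts.
Her only improving deviation is then to leaf $j+1$, and she makes it. This gives
$\sum_{j=1}^{n-2}(n-1-j)=\binom{n-1}2$ best responses.
\end{proof}

\section{Trees}\label{sec:trees}

\subsection{Monotone preferences}

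We begin with a new obstruction: any two vertices of degree at least three allow a
cyclic sequence.

\begin{example}\label{ex:H}
Let $a$ and $b$ be joined by a path whose set of internal vertices is $Q$, possibly
empty. Attach leaves $d,e$ to $a$ and leaves $d',e'$ to $b$. Set
\[
v_a(d')=v_b(d)=2,\qquad v_a(e)=v_b(e')=v_d(a)=v_{d'}(b)=1 .
\]
Start with the coalitions $\{a,e\}$ and $Q\cup\{b,d'\}$, the other players being
alone. Player $a$ forms $Q\cup\{a,b,d'\}$, raising her utility from $1$ to $2$.
Player $b$ leaves for $e'$, raising hers from $0$ to $1$. Player $d$ joins $a$. The
coalitions with several members are now $\{b,e'\}$ and $Q\cup\{a,d\}$, which is the
mirror image of the initial state. The three mirrored deviations close the cycle.
\end{example}

Together with $S(2,2,2)$, this example leaves only the tufted paths. We show that
the dynamics converge on all of them.

\begin{theorem}\label{thm:tuft}
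Under monotone preferences, the IS dynamics converge on every tufted path. If there
are $h\ge1$ pendant players, the number $K$ of deviations of the hub satisfies
\[
K\le n\,4^h\sum_{j=1}^{2h+1}\binom nj ,
\]
and the total number of deviations is at most $(K+1)(h+1)n^3$.
\end{theorem}
\begin{proof}
The case $h=0$ is Theorem~\ref{thm:path}. Let $h\ge1$ and fix a finite sequence of
deviations. A deviation of the hub $c$ forms either a segment with endpoint $c$ (a
\emph{spine target}) or a pair $\{c,e\}$ with $e$ pendant (a \emph{pendant
target}). There are $n-1$ targets. Let $\mu(X)$ be the number of deviations of $c$
that form the target $X$.

For a spine target $X$, Lemma~\ref{lem:chain} applied to $\Phi_X$ gives
\begin{equation}\label{eq:spine}
\mu(X)\le n-1+2\sum_{\text{pendant }Y\succ_c X}\mu(Y).
\end{equation}
For a pendant target $Y$, we claim that
\begin{equation}\label{eq:pend}
\mu(Y)\le1+\sum_{\text{spine }X\succ_c Y}\mu(X).
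\end{equation}
Indeed, a pendant player never leaves the hub. So after $c$ forms a pendant target,
her next deviation forms a strictly better target, by monotonicity. Hence, between
two of her deviations forming $Y$, she must form a spine target, and the first such
target is strictly better than $Y$. This proves \eqref{eq:pend}.

Substituting \eqref{eq:spine} and \eqref{eq:pend} repeatedly, we obtain
$K\le n\sum 2^{j-1}$. Here the sum ranges over all chains
$X_1\prec_c\dots\prec_c X_j$ in which the two kinds of targets alternate. Such a
chain has $j\le2h+1$ and is determined by its set of members. The bound on $K$
follows.

While the hub does not move, each pendant player moves at most once. The deviations
of the hub and the pendant players therefore divide the sequence into at most
$(K+1)(h+1)$ periods. In each period, the set $E$ of pendant players who are with
$c$ is fixed. Identify every subpath of the spine containing $c$ with its union
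with $E$. The period then becomes a sequence of IS deviations on a path with
monotone preferences, so it has fewer than $n^3$ steps by Theorem~\ref{thm:path}.
This gives the stated total. As the lengths of sequences are bounded, none is
cyclic.
\end{proof}

We can now prove the characterization announced in Table~\ref{tab}.

\begin{theorem}\label{thm:class}
Let $G$ be a connected graph. The IS dynamics converge on $G$ for all
\begin{itemize}
\item[(a)] general preferences if and only if $G$ is a path with $n\le3$;
\item[(b)] IR preferences if and only if $G$ is a star or a path with $n\le7$;
\item[(c)] monotone preferences if and only if $G$ is a tufted path;
\item[(d)] LAS preferences if and only if $G$ is a tree.
\end{itemize}
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition~\ref{prop:general} for (a), from (F2) and
Theorem~\ref{thm:seven} for (b), from Theorem~\ref{thm:tuft} for (c), and from (F1)
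for (d). For necessity we use Lemma~\ref{lem:sub}. A graph that is not a tree has
an induced cycle, so (F1) excludes it in all four cases. Let $G$ be a tree.

For (a), a tree other than a path contains $S(1,1,1)$. Apply (F4) and
Proposition~\ref{prop:general}. For (b), a tree that is neither a path nor a star
has a vertex of degree at least three with a neighbor that is not a leaf, so it
contains $S(1,1,2)$. A path with $n\ge8$ contains the path on eight vertices. Apply
(F4) in both cases.

For (c), Example~\ref{ex:H} shows that $G$ has at most one vertex of degree at
least three. If it has one, then $G$ is a union of paths starting at that vertex.
By (F4), at most two of these paths have more than one edge. So $G$ is a tufted
path.
\end{proof}

The exponential dependence on $h$ in Theorem~\ref{thm:tuft} is unavoidable. The
following proposition is proved in the appendix.

\begin{prop}\label{prop:long}
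For all integers $g\ge1$ and $q\ge4$, there is a tufted path with $4(g+1)q+g+8$
players and maximum degree $g+3$ on which additively separable preferences with
nonnegative values allow a sequence of at least $(q-2)^g$ IS deviations.
\end{prop}

Let $\tau(n,\Delta)$ be the maximum length of a sequence of IS deviations under
monotone preferences, over all tufted paths with $n$ vertices and maximum degree
$\Delta$.

\begin{theorem}\label{thm:time}
Uniformly for $2\le\Delta\le n-1$,
\[
\log\tau(n,\Delta)=\Theta\bigl(\log n+\Delta\log(n/\Delta)\bigr).
\]
\end{theorem}
\begin{proof}
Put $s=n-\Delta$ and $\lambda=\Delta\log(n/\Delta)=\Delta\log(1+s/\Delta)$. Then
$\lambda\le2s$ always, and $\lambda\ge s$ when $s\le\Delta$.

For the upper bound, Theorem~\ref{thm:path} covers $\Delta=2$. Otherwise
$h=\Delta-2$, and by Theorem~\ref{thm:tuft} it suffices to show that
$\log(K+1)=O(\log n+\lambda)$. If $\Delta\le n/2$, this follows from
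$\sum_{j\le2\Delta}\binom nj\le(\mathrm{e}n/(2\Delta))^{2\Delta}$ and
$\lambda\ge\Delta$. Suppose that $\Delta>n/2$. The spine has $s+1$ edges, and just
after a deviation of the hub at most one pendant edge is built. No state is
repeated, so $K\le n2^{s+1}\le n2^{\lambda+1}$.

For the lower bound, $\tau(n,\Delta)\ge n-1$, since all players may value the same
player and join her one at a time. This suffices if $\Delta\le3$ or $s<40$.
Otherwise set
\[
g=\min\{\Delta-3,\lfloor s/40\rfloor\},\qquad q=\lfloor s/(10g)\rfloor\ge4 .
\]
Then $4(g+1)q+5\le s$. We can therefore extend the instance of
Proposition~\ref{prop:long} to maximum degree $\Delta$ and $n$ vertices, by adding
idle pendant players and prolonging the spine with idle players. Hence
$\log\tau\ge g\log(q-2)$. If $g=\lfloor s/40\rfloor$, this is $\Omega(s)$. If
$g=\Delta-3$, then $g\ge\Delta/4$ and $q\ge\max\{4,s/(20\Delta)\}$, so it is
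$\Omega(\Delta\log(1+s/\Delta))$. In both cases it is $\Omega(\lambda)$.
\end{proof}

\subsection{Local additively separable preferences}

\citet{FGIM25} showed that LAS preferences on a tree allow exponentially many
deviations. Best responses remove this behavior.

\begin{theorem}\label{thm:br}
On a tree with LAS preferences, every sequence of best responses has length at most
$\binom n2$, and this bound is attained.
\end{theorem}
\begin{proof}
Call a neighbor $j$ a \emph{favorite} of $i$ if she maximizes $v_i(j)$. A player
$i$ who builds the edge $(i,j)$ obtains utility exactly $v_i(j)$. So she cannot
deviate while she is with a favorite, and each of her best responses builds an edge
to a favorite.

Fix a finite sequence of best responses, and write $i\to j$ if $i$ builds $(i,j)$
in it. We cannot have both $i\to j$ and $j\to i$. If we did, neither player would
ever break this edge, so it would be built only once. The arcs therefore orient a
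subforest of $G$. If $i\to j$, then only $j$ can break $(i,j)$. The numbers $\nu_i$
of deviations of the players thus satisfy
\[
\nu_i\le\sum_{j:\,i\to j}(1+\nu_j).
\]
By induction from the sinks, $\nu_i$ is at most the number of other players
reachable from $i$. Each pair of players contributes at most once to the sum of
these numbers, so $\sum_i\nu_i\le\binom n2$.

For tightness we use the schedule of the quadratic example of \citet{FGIM25}. On
the path $1,\dots,n$, let $v_i(i+1)=1$ and start from singletons. In round
$r=1,\dots,n-1$, players $1,\dots,n-r$ successively join their right neighbors.
\end{proof}

Finally, convergence on all trees does not require additivity.

\begin{prop}\label{prop:local}
Suppose that preferences are monotone, and that each player's ranking of a
coalition depends only on which of her neighbors it contains. Then the IS dynamics
converge on every tree.
\end{prop}
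\begin{proof}
Consider a cyclic sequence. For each player $i$ who moves, let $f(i)$ be a neighbor
$j$ for which $\{i,j\}$ is best for $i$, among the edges $(i,j)$ that she builds in
the sequence. By monotonicity and locality, $i$ never breaks $(i,f(i))$. This edge
is built in the cycle, so $f(i)$ must break it. Hence $f(i)$ moves and
$f(f(i))\ne i$. Iterating $f$ gives an infinite walk without backtracking, which is
impossible in a finite tree.
\end{proof}

Example~\ref{ex:H} with $Q=\emptyset$ shows that Proposition~\ref{prop:local} fails
when players may value others at distance two.

\section{Conclusion and future work}

For each of the four classes of preferences, the graphs that guarantee convergence
are now known exactly. Under monotone preferences, the worst-case time is determined
up to a constant factor on paths. On the other convergent graphs, it is determined
only up to a constant factor in the exponent, and it would be interesting to find
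that constant. Our exponential construction uses better responses, and we do not
know whether best responses are polynomial on all tufted paths. We also do not know
whether, under monotone preferences on an arbitrary tree, a stable state can always
be reached by choosing the order of the deviations.

\begin{thebibliography}{99}
\bibitem[Bogomolnaia and Jackson(2002)]{BJ02}
A.~Bogomolnaia and M.~O. Jackson. The stability of hedonic coalition structures.
\emph{Games and Economic Behavior} 38(2):201--230, 2002.

\bibitem[Brandt et~al.(2023)]{BBW23}
F.~Brandt, M.~Bullinger and A.~Wilczynski. Reaching individually stable coalition
structures. \emph{ACM Transactions on Economics and Computation} 11, 2023.

\bibitem[Dr\`eze and Greenberg(1980)]{DG80}
J.~H. Dr\`eze and J.~Greenberg. Hedonic coalitions: optimality and stability.
\emph{Econometrica} 48(4):987--1003, 1980.

\bibitem[Fanelli et~al.(2025)]{FGIM25}
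A.~Fanelli, L.~Gourv\`es, A.~Igarashi and L.~Moscardelli. Individually stable
dynamics in coalition formation over graphs. In \emph{Proc.\ AAAI}, 13831--13838,
2025. Full version: arXiv:2408.11488.

\bibitem[Igarashi and Elkind(2016)]{IE16}
A.~Igarashi and E.~Elkind. Hedonic games with graph-restricted communication. In
\emph{Proc.\ AAMAS}, 2016.

\bibitem[Kaznatcheev et~al.(2020)]{KCJ20}
A.~Kaznatcheev, D.~A. Cohen and P.~G. Jeavons. Representing fitness landscapes by
valued constraints to understand the complexity of local search. \emph{Journal of
Artificial Intelligence Research} 69, 2020. arXiv:1907.01218.

\bibitem[Kaznatcheev and van Marle(2024)]{KM24}
A.~Kaznatcheev and M.~van Marle. Exponential steepest ascent from valued constraint
graphs of pathwidth four. arXiv:2405.12906, 2024.

\bibitem[Matano(1982)]{Mat82}
H.~Matano. Nonincrease of the lap-number of a solution for a one-dimensional
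semilinear parabolic equation. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}
29:401--441, 1982.

\bibitem[Smillie(1984)]{Smi84}
J.~Smillie. Competitive and cooperative tridiagonal systems of differential
equations. \emph{SIAM Journal on Mathematical Analysis} 15(3):530--534, 1984.

\bibitem[Zech and Bullinger(2026)]{ZB26}
V.~Zech and M.~Bullinger. Deviation dynamics in cardinal hedonic games. In
\emph{Proc.\ AAAI}, 17310--17318, 2026. arXiv:2511.11531.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection*{Proof of Proposition~\ref{prop:long}}

The broken edges on the right of the hub act as a stack. The hub can remove the
nearest one and, with the help of the left side, replace it with two nearer ones.

\paragraph{The instance.}
Let $M=(g+1)q$. The spine is
\[
C,\ z_M,\dots,z_1,\ B,\ y_1,\dots,y_M,\ A,\ x_M,\dots,x_1,x_0,\ u,\ c,\
r_1,\dots,r_{M+1}.
\]
The hub is $c$, and the pendant players are $d$ and $e_q,e_{2q},\dots,e_{gq}$.
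There are $4M+g+8$ players, and $c$ has degree $g+3$. The values of the players
other than $c$ are as follows, where references to nonexistent players are ignored.
\begin{center}
\begin{tabular}{lll}
\toprule
player & value $2$ for & value $1$ for\\
\midrule
$d$ & & $c$\\
$u$ & & $d$\\
$r_j$ & $d$ & $r_{j+1}$\\
$x_j$ & $d,\ u,\ y_j$ & $A$\\
$y_j$ & $x_{j-1},\ x_{j+1},\ z_j$ & $B$\\
$z_j$ & $y_{j+1}$ & $C$\\
\bottomrule
\end{tabular}
\end{center}
The hub assigns increasing powers of two to the existing players in the list
\[
d,\ x_1,e_1,r_1,\ x_2,e_2,r_2,\ \dots,\ x_M,e_M,r_M .
\]
So she strictly prefers $T$ to $S$ whenever $T$ contains a listed player who comes
after all listed players of $S$.

Players $A$, $B$ and $C$ never move and are always in different coalitions. We
describe the left side by three integers $\alpha\ge-1$ and $\beta,\gamma\ge0$. The
coalition of $A$ consists of $A$, the $x_j$ with $j>\alpha$, and the $y_j$ with
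$j>\beta$. The coalition of $B$ consists of $B$, $y_1,\dots,y_\beta$ and
$z_1,\dots,z_\gamma$. The remaining $z_j$ are with $C$. The values give the
following strict preferences for a player who is next to a broken edge.
\begin{itemize}
\item[(R1)] Player $x_j$ prefers her right side to the side of $A$ if her right
side contains $d$. She prefers $A$ if it contains neither $d$ nor $u$. If it
contains $u$ but not $d$, and $j\ge1$, she prefers it when $\beta\ge j$ and prefers
$A$ when $\beta<j$.
\item[(R2)] For $j<M$, player $y_j$ prefers $B$ if $\alpha\ge j+1$, or if
$\alpha\ge j-1$ and $\gamma\ge j$. Otherwise she prefers $A$.
\item[(R3)] Player $z_j$ prefers $B$ if $\beta\ge j+1$, and prefers $C$ otherwise.
\item[(R4)] For $j\le M$, player $r_j$ prefers her left side if it contains $d$,
and prefers the side of $r_{j+1}$ otherwise.
\end{itemize}

For $P\subseteq\{1,\dots,M-3\}$, define the state $\sigma(P)$ as follows. The sets
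$\{c,d\}$ and $\{u,x_0\}$ are coalitions, every $e_i$ is alone, and
$\alpha=\beta=\gamma=0$. The path $r_1,\dots,r_{M+1}$ is broken exactly after the
players $r_p$ with $p\in P$.

\paragraph{Removing a broken edge.}
Suppose that $\{r_1,\dots,r_p\}$ is a coalition and that the hub values $r_p$ more
than every member of her own coalition. Then the hub can join $\{r_1,\dots,r_p\}$,
losing $d$. Next $r_p,\dots,r_1$ move right, by (R4). The hub is now alone and
joins $d$. We call this sequence a \emph{removal}. If $p=\min P$, a removal leads
from $\sigma(P)$ to $\sigma(P\setminus\{p\})$.

\paragraph{Replacing one broken edge with two.}
Let $p=\min P\ge q$ and $i=q\lfloor p/q\rfloor$. Then $4\le i\le p$, and $e_i$
exists. Starting from $\sigma(P)$, perform the following deviations. Those of the
players $x_j,y_j,z_j,r_j$ are justified by (R1)--(R4).
\begin{enumerate}
\item Players $u,x_0,\dots,x_i$ join the coalition of $c$ and $d$. Then
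$y_1,\dots,y_{i-1}$ join $B$, followed by $z_1,\dots,z_{i-2}$. Now
$(\alpha,\beta,\gamma)=(i,i-1,i-2)$.

\item The hub joins $e_i$, whom she values more than $x_i$. Player $d$ joins her,
and then so does $u$. Players $x_i,\dots,x_0$, who now have neither $u$ nor $d$,
join $A$. Then $y_{i-1},\dots,y_1$ join $A$. Now
$(\alpha,\beta,\gamma)=(-1,0,i-2)$.

\item Players $x_0,\dots,x_p$ join the hub, who is still with $d$. The hub values
$r_p$ more than $x_p$ and $e_i$, so she can perform a removal. Afterwards $\{c,d\}$
and $\{u,x_0,\dots,x_p\}$ are coalitions.

\item Players $r_1,\dots,r_{p-1}$ join the hub. She then joins
$\{u,x_0,\dots,x_p\}$, since she values $x_p$ more than $r_{p-1}$. This leaves a
broken edge after $r_{p-1}$. As $\beta=0$, players $x_p,\dots,x_1$ join $A$. The
hub now has utility zero and joins $d$. We have $(\alpha,\beta,\gamma)=(0,0,i-2)$.

\item For $j=1,\dots,i-2$, player $y_j$ joins $B$, and then $x_j$ joins the
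coalition of $u$. The first move is improving because $\alpha=j-1$ and
$\gamma\ge j$, and the second because $\beta=j$. Next $r_1,\dots,r_{i-3}$ join the
hub. She then joins $\{u,x_0,\dots,x_{i-2}\}$, since she values $x_{i-2}$ more than
$r_{i-3}$. This leaves a broken edge after $r_{i-3}$, and
$\alpha=\beta=\gamma=i-2$.

\item For $j=i-2,\dots,1$, starting from $\alpha=\beta=\gamma=j$, player $z_j$
joins $C$, then $y_j$ joins $A$, and then $x_j$ joins $A$. Finally the hub, whose
utility is again zero, joins $d$.
\end{enumerate}
The resulting state is $\sigma\bigl((P\setminus\{p\})\cup\{p-1,\,i-3\}\bigr)$.

\paragraph{Counting.}
Define $F(p)=1$ for $1\le p<q$, and
\[
F(p)=F(p-1)+F\bigl(q\lfloor p/q\rfloor-3\bigr)\qquad\text{for }q\le p\le M-3 .
\]
We claim that, whenever $p=\min P$, some sequence of at least $F(p)$ deviations
leads from $\sigma(P)$ to $\sigma(P\setminus\{p\})$. For $p<q$, use a removal. For
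$p\ge q$, perform the six steps above, and then apply induction first to $i-3$ and
then to $p-1$.

For $j=1,\dots,g$, apply the recurrence to the $q-2$ values
$p=jq,\dots,(j+1)q-3$. This gives $F((j+1)q-3)\ge(q-2)F(jq-3)$. Since $F(q-3)=1$,
we obtain $F(M-3)\ge(q-2)^g$. The required sequence starts from
$\sigma(\{M-3\})$.\qed

\end{document}
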